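# Concurrent Kleene Algebra with Monadic Hypotheses: from Distributivity to Completeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Concurrent Kleene Algebra with Observations (CKAO) is known to be complete and decidable. It extends Concurrent Kleene Algebra by hypotheses that are *monadic*, meaning that the left-hand side is a letter or $1$. We characterise all finite sets of monadic hypotheses for which such a theorem holds: the axioms are complete if and only if terms modulo provable equivalence form a distributive semilattice. Every complete theory of this kind has the finite model property and, unless it is trivial, is EXPSPACE-complete. If the hypotheses are star-free, every incomplete theory has an undecidable semantics. In particular, we settle the complexity of CKAO, and show that it remains complete under the unit law $\top=1$, but not under $1\le\top$ alone.

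## 1 Introduction

*Concurrent Kleene algebra* (CKA) [6] equips Kleene algebra with a parallel composition, which is tied to sequential composition by the exchange law. Its axioms are complete for subsumption-closed pomset languages [9,12], and equivalence is EXPSPACE-complete [2]. Reasoning about actual programs takes further axioms about the primitive actions, called *hypotheses*. Kappé, Brunet, Silva, Wagemaker and Zanasi [8] attach a sound model of closed pomset languages to every set of hypotheses. Their main theorem states that one such theory, CKA with Boolean *observations* (CKAO), is complete and decidable.

Their proof translates each term into a term for its closed language. The exchange law is handled separately, which is possible whenever the other hypotheses are *monadic*, that is, of the form $\mathtt a\le g$ or $1\le g$. To eliminate those, the proof further requires that each $g$ is a single non-empty word, and that an elimination is known in the sequential case. No complexity bound is given, and finding larger tractable classes is posed as an open problem.

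These restrictions are felt within CKAO itself. A conditional with equal branches, $p\cdot e+\overline p\cdot e$, equals $\top\cdot e$, but cannot be simplified to $e$ because the *unit law* $\top=1$ is absent. Both halves of this law escape the method. The hypothesis $1\le\top$ amounts to one with a sum on the right. Under $\top\le1$, the closure of $\{1\}$ has unbounded width, so no term denotes it [8, Example 4.29].

More is known without concurrency. Kleene algebra is complete for monadic hypotheses with a word on the right [3,11], and for $1=S$ with $S$ a sum of letters [3]. Pous, Rot and Wagemaker [18] combine such results, among other things for variants of Kleene algebra with observations. On the other hand, hypotheses $\mathtt a\le S$ can cause undecidability [3]. Recently, Mulder, Pous and Wagemaker [14] unified these frameworks and obtained new results for pomsets with a parallel star, where the known elimination of the exchange law is not available.

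We treat all monadic hypotheses at once, together with the exchange law. Our proofs build finite models, and never need a term for a closed language. The contributions are as follows.

- We associate to each term an automaton, and to each automaton a finite CKA (Section 3).
- We prove that a finite set of monadic hypotheses is complete exactly when its term algebra is distributive. Semantic equivalence is either in EXPSPACE or not recursively enumerable. These two dichotomies coincide for star-free hypotheses, but not in general (Section 4).
- We show that CKAO is EXPSPACE-complete and has the finite model property, with or without the unit law, and that adding only $1\le\top$ destroys both completeness and decidability (Section 5).

A small example illustrates the criterion. The hypothesis $\mathtt a\le\mathtt b+\mathtt c$ says that each behaviour of $\mathtt a$ is one of $\mathtt b$ or of $\mathtt c$, but no term names the part of $\mathtt a$ that belongs to $\mathtt b$. We shall see that this single hypothesis is incomplete and undecidable. Adding $\mathtt b\le\mathtt a$ and $\mathtt c\le\mathtt a$ supplies the missing names: $\mathtt a$ becomes an abbreviation, and completeness returns.

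Two proofs are deferred to Appendix A.

## 2 Preliminaries

We fix a countably infinite alphabet $\Sigma$. A *generator* is an element of $\Sigma\cup\{1\}$.

**Pomsets.** A *pomset* is an isomorphism class of finite $\Sigma$-labelled posets. The set $\mathsf{SP}$ of *series-parallel* pomsets is obtained from the generators by sequential composition $\cdot$ and parallel composition $\parallel$. We write $U\sqsubseteq V$ if $U$ arises from $V$ by adding order.

We use three facts due to Gischer [5]. First, $\mathsf{SP}$ is the free algebra with two monoid operations that share their unit, the second one commutative. Second, its members are the $\mathsf N$-free pomsets. Third, $\sqsubseteq$ is the least precongruence on $\mathsf{SP}$ that satisfies the exchange law below. All pomsets from now on are series-parallel.

A *context* $C$ is a pomset over $\Sigma\cup\{*\}$ with exactly one event labelled $*$, the *hole*. Substituting $U$ for the hole gives $C[U]$.

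**Lemma 2.1** ([8, Lemmas 3.2, 3.6, 3.7])**.** *If $C'\sqsubseteq C$, then $C'[V]\sqsubseteq C[V]$ for all $V$. If $t$ is a generator and $U\sqsubseteq C[t]$, then $U=C'[t]$ for some context $C'\sqsubseteq C$.*

**Terms and models.** The set $\mathcal T$ of terms is given by
$$e,f::=0\mid1\mid\mathtt a\in\Sigma\mid e+f\mid e\cdot f\mid e\parallel f\mid e^*.$$
We write $[\![e]\!]\subseteq\mathsf{SP}$ for the usual language of $e$, and regard pomsets as terms. The size of $e$ is $|e|$. Its *width* $w(e)$ is $1$ on constants and letters, adds up over $\parallel$, and is the maximum over the arguments otherwise.

A *CKA* is a Kleene algebra $K$ with an operation $\parallel$ such that $(K,+,\parallel,0,1)$ is a commutative semiring and the *exchange law* holds:
$$(x\parallel y)\cdot(x'\parallel y')\le(x\cdot x')\parallel(y\cdot y').$$
Two examples are the two-element algebra $\{0,1\}$ and the *counting algebra* $\{-\infty,0,1,2\}$. In the latter, sum is maximum and both products are addition capped at $2$. A *model* is a CKA $K$ with a homomorphism $v:\mathcal T\to K$.

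The only completeness result we import is the following.

**Theorem 2.2** (Kozen [10])**.** *Inclusions between languages of regular expressions hold in every Kleene algebra. Square matrices over a Kleene algebra form a Kleene algebra, in which $A^*(m,n)$ is given by a regular expression in the entries of $A$ that describes the paths from $m$ to $n$.*

**Hypotheses.** Let $H$ be a set of inequations between terms. We write $e\leqq f$ if $e\le f$ is provable from $H$ and the CKA axioms or, equivalently, holds in all models of $H$.

A language $L\subseteq\mathsf{SP}$ is *closed* if it is downward closed for $\sqsubseteq$, and $C[[\![f]\!]]\subseteq L$ implies $C[[\![e]\!]]\subseteq L$ for all contexts $C$ and all $e\le f$ in $H$. The least closed superset of $L$ is $L{\downarrow}$. We write $e\lesssim f$ if $[\![e]\!]\subseteq[\![f]\!]{\downarrow}$. The equivalences induced by $\leqq$ and $\lesssim$ are $\equiv$ and $\approx$. We add a superscript $H$ where needed.

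These are the notions that [8] associates with $H\cup\mathsf{exch}$, by Lemma 4.25 there. Both $\mathcal T/{\equiv}$ and $\mathcal T/{\approx}$ are models of $H$; for the latter, see [8, Lemma 4.5 and the proof of Lemma 4.7].

We call $H$ *complete* if ${\equiv}={\approx}$, and *decidable* if $\approx$ is. It has the *finite model property* (FMP) if every unprovable inequation fails in a finite model of $H$.

**Lemma 2.3.** *If $e\lesssim f$, then $e\le f$ holds in every finite model of $H$. Hence the FMP implies completeness.*

*Proof.* In a finite model, $x^*$ is the sum of the powers of $x$, so $v(g)=\sum_{U\in[\![g]\!]}v(U)$ for every term $g$. It follows that $\{U:v(U)\le v(f)\}$ is closed and contains $[\![f]\!]$. It therefore contains $[\![e]\!]$. ∎

**Better-quasi-orders.** We need only the following facts about better-quasi-orders (bqos). Finite quasi-orders are bqos, as are subsets and finite products of bqos. The downward closed subsets of a bqo form a bqo under inclusion. Every subset of a bqo lies in the upward closure of finitely many of its members [16].

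**Theorem 2.4** (Thomassé [20]; see also [13])**.** *The series-parallel pomsets over a finite alphabet form a bqo under embedding as an induced labelled subposet.*

## 3 Thread automata

We describe a term by an automaton whose states are sets of threads that can be active together. The states resemble partial markings of the Petri nets in [2]. To each pair of states we attach an element of a given model, which bounds the behaviour between them.

**Definition 3.1 (Frame).** Let $Q$ be a non-empty finite family of finite sets, closed under subsets. For disjoint $m,m'$ with $m\cup m'\in Q$, put $m\oplus m'=m\cup m'$; otherwise $m\oplus m'$ is undefined. A *frame* is such a family together with an equivalence $\sim$ that satisfies:

- (Q) If $m\oplus m'$ is defined, $m\sim n$ and $m'\sim n'$, then $n\oplus n'$ is defined and $m\oplus m'\sim n\oplus n'$.

**Definition 3.2 (Automaton).** An *automaton* over a model $(K,v)$ is a frame with elements $T(m,n)\in K$, for $m\sim n$, such that the following hold wherever they are defined:

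- (T1) $1\le T(m,m)$;
- (T2) $T(m,k)\cdot T(k,n)\le T(m,n)$;
- (T3) $T(m,n)\parallel T(m',n')\le T(m\oplus m',n\oplus n')$.

Its *runs* $m\xrightarrow{U}n$, for $m\sim n$, are generated by three rules:

- If $t$ is a generator and $v(t)\le T(m,n)$, then $m\xrightarrow{t}n$.
- If $m\xrightarrow{U}k\xrightarrow{V}n$, then $m\xrightarrow{U\cdot V}n$.
- If $m\xrightarrow{U}n$, $m'\xrightarrow{V}n'$ and $m\oplus m'$ is defined, then $m\oplus m'\xrightarrow{U\parallel V}n\oplus n'$.

A pair of states $\iota\sim\phi$ *represents* $f$ if $T(\iota,\phi)=v(f)$ and $\iota\xrightarrow{U}\phi$ for all $U\in[\![f]\!]$.

**Lemma 3.3.** *Over any model, a term $f$ is represented in an automaton with at most $(4|f|)^{w(f)}$ states. Any two terms are represented in a common automaton.*

The proof is an induction on $f$; see Appendix A.

Next, we turn a frame into a finite CKA. For relations $R,S\subseteq{\sim}$, write $RS$ for their composite, and put
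$$R\otimes S=\{(m\oplus m',n\oplus n'):(m,n)\in R,\ (m',n')\in S,\ m\oplus m'\text{ defined}\}.$$
The operation $\otimes$ is associative and commutative. Applying (Q) to the intermediate states gives
$$(RR')\otimes(SS')\subseteq(R\otimes S)(R'\otimes S').\tag{1}$$
Since $\emptyset\in Q$, we always have $R\subseteq R\otimes\mathrm{id}$. Let $M$ be the set of relations for which equality holds. It contains $\mathrm{id}$. It is closed under $\otimes$ by associativity, and under composition by (1).

Let $D$ be the set of subsets of $M$ that are upward closed for inclusion, and write $\uparrow$ for upward closure in $M$. We take union as the sum, $\uparrow\mathrm{id}$ as the unit, and
$$X\cdot Y={\uparrow}\{RS:R\in X,S\in Y\},\qquad X\parallel Y={\uparrow}\{R\otimes S:R\in X,S\in Y\},\qquad X^*=\bigcup_nX^n.$$
Both products distribute over unions, and (1) yields the exchange law. Thus $D$ is a finite CKA.

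To satisfy hypotheses $1\le g$, we must be able to shrink the unit.

**Lemma 3.4.** *Let $J\in D$ satisfy $J\subseteq{\uparrow}\mathrm{id}$ and $JJ=J$. Then $D_J=\{X\in D:JXJ=X\}$ is a CKA with the sum, zero and sequential product of $D$, unit $J$, parallel product $J(X\parallel Y)J$ and star $JX^*J$.*

*Proof.* The sequential part is a finite idempotent semiring in which $JX^*J$ is the sum of the powers of $X$. For all $X,Y\in D$ we have
$$J\,((JXJ)\parallel Y)\,J=J\,(X\parallel Y)\,J.$$
The inclusion from left to right holds because $J$ is below the unit. For the converse, two uses of exchange give $J(X\parallel Y)J\subseteq(JXJ)\parallel Y$, and we multiply by $J$ on both sides.

This identity shows that the new parallel product is associative and, taking $X={\uparrow}\mathrm{id}$, that $J$ is its unit. Commutativity and distributivity are inherited. Finally, $J(X\parallel Y)JJ(X'\parallel Y')J\subseteq J(XX'\parallel YY')J$ follows by dropping the inner factors $J$ and applying exchange. ∎

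## 4 Concurrent Kleene Algebra with Monadic Hypotheses

A hypothesis $t\le g$ is *monadic* if $t$ is a generator; the term $g$ is arbitrary. Throughout this section, $H$ is a set of monadic hypotheses. Our criterion is the standard notion of distributivity for join-semilattices, which we use through a local variant.

**Definition 4.1.** A CKA $K$ is *distributive* if $x\le y+z$ implies that $x=y'+z'$ for some $y'\le y$ and $z'\le z$.

A *basis* of a model $(K,v)$ is a set $P\subseteq K$ with two properties. It contains $v(t)$ for each generator $t$. Whenever $x\in P$ and $x\le y+z$ with $y,z\in K$, the element $x$ is a finite, possibly empty, sum of members of $P$ that are each below $y$ or below $z$.

A distributive model is a basis of itself. By induction, the second property of a basis extends from $y+z$ to arbitrary finite sums.

### 4.1 Filtration

We first show that a basis yields finite models. Fix an automaton over $(K,v)$, and for $x\in K$ put
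$$\rho(x)=\{(m,n):m\sim n,\ x\le T(m,n)\}.$$
By (T1) and (T3), $\rho(x)\in M$. The map $\rho$ reverses order, and (T1)–(T3) give
$$\mathrm{id}\subseteq\rho(1),\qquad\rho(x)\rho(y)\subseteq\rho(x\cdot y),\qquad\rho(x)\otimes\rho(y)\subseteq\rho(x\parallel y).\tag{2}$$
For $X\in D$, write $x\lhd X$ if $x$ is a finite sum of elements $x_i$ with $\rho(x_i)\in X$. The star case of the next lemma uses the idea behind Kappé's proof [7] of Palka's FMP for Kleene algebra [17].

**Lemma 4.2.** *We have $0\lhd\emptyset$ and $1\lhd{\uparrow}\mathrm{id}$. If $x\lhd X$ and $y\lhd Y$, then $x+y\lhd X\cup Y$, $x\cdot y\lhd X\cdot Y$, $x\parallel y\lhd X\parallel Y$ and $x^*\lhd X^*$.*

*Proof.* All claims but the last follow from (2) by multiplying out.

For the last, let $x=x_1+\dots+x_k$ with $\rho(x_i)\in X$. Take letters $c_1,\dots,c_k$, and let $h$ be the monoid morphism from words over these letters to $M$ given by $h(c_i)=\rho(x_i)$. For each $S$ in the image of $h$, choose a regular expression $r_S$ for $h^{-1}(S)$. Let $y_S$ be its value under $c_i\mapsto x_i$. By Theorem 2.2, $x^*=\sum_Sy_S$. Since each such $S$ lies in $X^*$, it suffices to show that $S\subseteq\rho(y_S)$.

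Define a $Q\times Q$ matrix by $A(m,n)=\sum\{c_i:(m,n)\in\rho(x_i)\}$, and let $B$ be its value in $K$. Extend $T$ by zeros outside $\sim$. Then $B\le T$, so $B^*\le T$ by (T1) and (T2). If $(m,n)\in S$, every word of $r_S$ labels a path of $A$ from $m$ to $n$. Theorem 2.2 then gives $y_S\le B^*(m,n)\le T(m,n)$. ∎

Now suppose that $P$ is a basis. For a generator $t$, consider all ways of writing $v(t)=x_1+\dots+x_k$ with $x_i\in P$. Choose one for which
$$\mu(t)={\uparrow}\{\rho(x_1),\dots,\rho(x_k)\}$$
is minimal in the finite poset $D$. Clearly $v(t)\lhd\mu(t)$.

**Lemma 4.3.** *If $v(t)\le y$ and $y\lhd Y$, then $\mu(t)\subseteq Y$.*

*Proof.* Let $y=\sum_jy_j$ with $\rho(y_j)\in Y$. Split each $x_i$ into members of $P$ that are each below some $y_j$. Every resulting summand $x'$ satisfies $\rho(x')\in\mu(t)\cap Y$. These summands add up to $v(t)$, so minimality forces $\mu(t)\cap Y=\mu(t)$. ∎

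Put $J=\mu(1)$. By Lemma 4.2, $1\lhd{\uparrow}\mathrm{id}$ and $1\lhd JJ$. Lemma 4.3 gives $J\subseteq{\uparrow}\mathrm{id}$ and $J\subseteq JJ$, whence $JJ=J$. We obtain a finite model $(D_J,\nu)$ by setting $\nu(\mathtt a)=J\mu(\mathtt a)J$. Note that $\nu(t)\subseteq\mu(t)$ for every generator $t$.

**Lemma 4.4 (Filtration).** *The following hold.*

1. *$v(g)\lhd\nu(g)$ for every term $g$.*
2. *Every monadic hypothesis that holds in $(K,v)$ holds in $(D_J,\nu)$.*
3. *If $f$ is represented in the automaton and $\rho(x)\in\nu(f)$, then $x\le v(f)$.*

*Proof.* The first claim follows by induction on $g$ from Lemma 4.2 and $1\lhd J$. For the second, if $v(t)\le v(g)$, then $\nu(t)\subseteq\mu(t)\subseteq\nu(g)$ by the first claim and Lemma 4.3.

For the third, let $[m,n]=\{R\in M:(m,n)\in R\}$. We show that $m\xrightarrow{U}n$ implies $\nu(U)\subseteq[m,n]$. For the first rule of runs this is Lemma 4.3, since $v(t)\lhd[m,n]$. For the other rules, use
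$$[m,k]\cdot[k,n]\subseteq[m,n],\qquad[m,n]\parallel[m',n']\subseteq[m\oplus m',n\oplus n'],$$
and $J\subseteq{\uparrow}\mathrm{id}$. If $(\iota,\phi)$ represents $f$, it follows that $\nu(f)=\bigcup_{U\in[\![f]\!]}\nu(U)\subseteq[\iota,\phi]$. So $\rho(x)\in\nu(f)$ implies $x\le T(\iota,\phi)=v(f)$. ∎

**Corollary 4.5.** *Let $(K,v)$ be $\mathcal T/{\equiv}$ or $\mathcal T/{\approx}$, and suppose that it has a basis. Then $K$ is distributive. Moreover, if $v(e)\not\le v(f)$, then the model $(D_J,\nu)$ built from an automaton for $f$ satisfies $H$ and refutes $e\le f$.*

*Proof.* The model satisfies $H$ by Lemma 4.4(2). If $\nu(e)\subseteq\nu(f)$, then $v(e)$ is a sum of elements below $v(f)$, by parts (1) and (3).

For distributivity, let $v(x)\le v(y+z)$, and use an automaton that represents $y$ and $z$. Since $x\lesssim y+z$, Lemma 2.3 gives $\nu(x)\subseteq\nu(y)\cup\nu(z)$. Hence $v(x)$ is a finite sum of elements that are each below $v(y)$ or below $v(z)$. ∎

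When the hypotheses are star-free, a basis can be found semantically.

**Lemma 4.6.** *Let $H$ be star-free. If some set of pomsets that includes the generators is a basis of $\mathcal T/{\approx}$, then $H$ has the FMP.*

*Proof.* A star-free term is provably the sum of its pomsets. Hence $\{U:U\leqq g\}$ is closed, and it contains $[\![g]\!]$. Thus $\lesssim$ and $\leqq$ agree whenever the left-hand side is a finite sum of pomsets. The same set is therefore a basis of $\mathcal T/{\equiv}$, and Corollary 4.5 applies. ∎

### 4.2 Failure of distributivity

We now show that a single failure of distributivity is enough to encode Post's correspondence problem. The reduction uses one branch of a sum to challenge illegal moves, a device familiar from context-free games [15]; see also [3]. The difficulty here is that nothing else is known about $H$.

**Definition 4.7.** A *defect* is a triple of terms with $x\lesssim y+z$ but $[\![x]\!]\not\subseteq Z$, where
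$$X=[\![x]\!]{\downarrow},\qquad Y=[\![y]\!]{\downarrow},\qquad Z=((X\cap Y)\cup[\![z]\!]){\downarrow}.$$

If $\mathcal T/{\approx}$ is distributive, there is no defect. For $H=\{\mathtt a\le\mathtt b+\mathtt c\}$, the triple $\mathtt a,\mathtt b,\mathtt c$ is one.

**Lemma 4.8.** *Suppose that infinitely many letters do not occur in $H$. If there is a defect, then $\approx$ is not recursively enumerable.*

*Proof.* Let $\Delta$ consist of four letters that do not occur in $H,x,y,z$, viewed as an upper and a lower copy of the two bits. A word $u=d_1\cdots d_n\in\Delta^*$ projects to an upper and a lower bit string. Let $I_{r,s}$ be the set of positions of its first $r$ upper and first $s$ lower letters, provided these exist.

A subset of $\{0,\dots,n\}$ is called:

- *valid* if it is $I_{r,s}$ with $r-s\equiv0$ or $1\pmod3$;
- *balanced* if it is $I_{r,s}$ with $r-s\in\{0,1\}$;
- *accepting* if it is $I_{r,s}$ with $r\equiv s\pmod3$, and the $(r+1)$-th upper bit differs from the $(s+1)$-th lower bit, or exactly one of them exists.

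A valid set that differs from a balanced set in one position is balanced.

Write $\langle u,I\rangle$ for $g_0d_1g_1\cdots d_ng_n$, where $g_j$ is $y$ for $j\in I$ and $x$ otherwise. For $i\notin I$, let $\langle u,I,i\rangle$ be the same product with $g_i=z$. The *targets* are the products $\langle u,I\rangle$ with $I$ accepting, and $\langle u,I,i\rangle$ with both $I$ and $I\cup\{i\}$ valid. If $x,y,z$ are read as symbols, the targets form a regular language. Let $f$ be the corresponding term.

For an instance $(p_j,q_j)_j$ of Post's problem, let $u$ range over the non-empty concatenations of blocks "upper $p_j$ followed by lower $q_j$". The products $\langle u,\emptyset\rangle$ again form a regular language; let $e$ be its term. We show that $e\lesssim f$ exactly when the instance has no solution. This suffices, since the unsolvable instances are not recursively enumerable.

*Suppose there is no solution.* The two projections of each such $u$ differ, so the chain $I_{0,0}\subset I_{1,0}\subset I_{1,1}\subset\cdots$ reaches an accepting set. For a step from $I$ to $I\cup\{i\}$ we have
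$$\langle u,I\rangle\lesssim\langle u,I\cup\{i\}\rangle+\langle u,I,i\rangle.$$
Backward induction gives $\langle u,\emptyset\rangle\lesssim f$. Hence $e\lesssim f$.

*Suppose that $u=d_1\cdots d_n$ encodes a solution.* Then no balanced set is accepting. A *tuple* is a pomset $U_0d_1U_1\cdots d_nU_n$ in which the $U_j$ have no letters from $\Delta$. A set $I$ *fits* the tuple if $U_j\notin X$ for $j\in I$, and $U_j\notin Y$ for $j\notin I$. The tuple is *bad* if

- some invalid set fits it, or
- some balanced set fits it and no $U_j$ is in $Z$.

Otherwise it is *good*. Let $W$ be the set of pomsets $V$ such that every tuple $U\sqsubseteq V$ is good. We show that $W$ is a closed language containing $[\![f]\!]$ but not $[\![e]\!]$.

Take $V\in[\![x]\!]\setminus Z$. As $X\cap Y\subseteq Z$, we have $V\notin Y$. The balanced set $\emptyset$ fits $Vd_1V\cdots d_nV\in[\![e]\!]$, so this tuple is bad.

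Next, let $U\sqsubseteq V\in[\![f]\!]$ with $U$ a tuple. The $\Delta$-events of $V$ are comparable to all events. So $V$ comes from a target for the same word $u$, and each $U_j$ lies in $X$, $Y$ or $Z$, as that target prescribes. For a target $\langle u,I\rangle$, only $I$ can fit, and it is valid but not balanced. For $\langle u,I,i\rangle$, only the valid sets $I$ and $I\cup\{i\}$ can fit, and $U_i\in Z$. In both cases $U$ is good.

Towards closedness, we claim that if all components but $U_i$ are fixed, there is a closed language $G$ such that the tuple is good exactly when $U_i\in G$. The sets that fit away from $i$ come in pairs $I,I\cup\{i\}$ with $i\notin I$. Call such a set *critical* if it is balanced and no fixed component is in $Z$. Goodness imposes exactly the following conditions:

| | if invalid | if critical |
|---|---|---|
| $I$ | $U_i\in Y$ | $U_i\in Y\cup Z$ |
| $I\cup\{i\}$ | $U_i\in X$ | $U_i\in X\cup Z$ |

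The partner of a critical set is invalid or critical. Since $X\cap Y\subseteq Z$, we have
$$(Y\cup Z)\cap X=X\cap Z,\qquad Y\cap(X\cup Z)=Y\cap Z,\qquad(Y\cup Z)\cap(X\cup Z)=Z.$$
Each pair therefore requires membership in an intersection of closed languages, which proves the claim.

The set $W$ is clearly downward closed. Let $t\le g$ be in $H$, let $C[[\![g]\!]]\subseteq W$, and let $U\sqsubseteq C[t]$ be a tuple. Lemma 2.1 gives $C'\sqsubseteq C$ with $C'[t]=U$. We may assume that
$$C'=U_0d_1\cdots d_i\,C_i\,d_{i+1}\cdots d_nU_n$$
for some $i$ and some context $C_i$. If $t$ is a letter, this is automatic. If $t=1$, let $i$ be the number of $\Delta$-events below the hole and, if $i<n$, put the hole below $d_{i+1}$ and all later events. All predecessors of the hole precede $d_{i+1}$, so the order on $U$ is unchanged. The component $C_i$ is an induced subposet of the original context $C'$, hence $\mathsf N$-free.

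For $V\in[\![g]\!]$, the tuple $C'[V]\sqsubseteq C[V]$ is good. Thus $C_i[[\![g]\!]]\subseteq G$. Since $G$ is closed, $C_i[t]\in G$, so $U$ is good. This shows that $C[t]\in W$. ∎

### 4.3 Pomsets below a generator

To connect the two directions, we must turn intersections of closed languages into terms. For finite $H$, this is possible below a generator $t$. Put $P_t=\{U\in\mathsf{SP}:U\lesssim t\}$. A *cover* of $t$ is a finite set $F\subseteq P_t$ with $t\approx\sum F$.

**Lemma 4.9.** *Let $H$ be finite.*

1. *Every closed $L\subseteq P_t$ is the closure of a finite set.*
2. *There is a number $N$, depending only on $H$, such that every cover of a generator contains a cover with at most $N$ members.*

*Proof.* If $1\approx0$, then $\emptyset{\downarrow}=\mathsf{SP}$ and both claims are trivial. Otherwise, let $\Gamma$ be the set of letters in $H$ or $t$. Call $\mathtt a\in\Gamma$ *null* if $\mathtt a\lesssim0$, *weak* if it is not null and $\mathtt a\lesssim1$, and *strong* otherwise.

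In the counting algebra, give these three kinds of letters the values $-\infty$, $0$ and $1$, and give all other letters the value $2$. By induction on $g$, value $-\infty$ implies $g\lesssim0$, and value $0$ implies $g\lesssim1$. As $H$ is monadic and $1\not\approx0$, this is a model of $H$. By Lemma 2.3, every member of $S=P_t\setminus\emptyset{\downarrow}$ is a pomset over $\Gamma$ with no null event and at most one strong event.

For $U,V\in S$, write $U\preceq V$ if $U$ embeds in $V$ and both have the same number of strong events. This is a bqo by Theorem 2.4. If $U\preceq V$, then $U$ arises from $V$ by replacing weak events with $1$, so $V\lesssim U$. For the first claim, take finitely many members of $L\cap S$ whose upward closure contains $L\cap S$.

For the second, let $\mathcal I$ be the family of $\preceq$-downward closed subsets of $S$ that meet every cover of $t$. Choose $I_1,\dots,I_N\in\mathcal I$ such that each member of $\mathcal I$ includes one of them. Given a cover $F$, choose $U_k\in F\cap I_k$ and put $g=\sum_kU_k$.

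Suppose that $t\not\lesssim g$. Then $\{V\in S:V\not\lesssim g\}$ meets every cover, and it is downward closed. It therefore includes some $I_k$, which contradicts $U_k\lesssim g$. So the $U_k$ form a cover. All letters outside $H$ behave alike up to renaming, so one $N$ serves for all generators. ∎

**Lemma 4.10.** *If $H$ is finite and has no defect, then $\bigcup_tP_t$ is a basis of $\mathcal T/{\approx}$.*

*Proof.* Let $U\in P_t$ and $U\lesssim y+z$. By Lemma 4.9(1), there are finite sums $y'$ and $z'$ of members of $P_t$ whose closed languages are $\{U\}{\downarrow}\cap[\![y]\!]{\downarrow}$ and $\{U\}{\downarrow}\cap[\![z]\!]{\downarrow}$. Since $U,y,z$ is not a defect, $U\lesssim y'+z$. Since $U,z,y'$ is not a defect, $U\lesssim z'+y'$. Hence $U\approx y'+z'$. ∎

The bound on covers gives our finite models short descriptions.

**Lemma 4.11.** *Let $H$ be finite and without defect, and let $N$ be as in Lemma 4.9. Then $e\lesssim f$ can be decided in space polynomial in $N$, the sizes of $H$ and $e$, and $q=(4|f|)^{w(f)}$.*

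*Proof.* Use the basis of Lemma 4.10. By minimality, each $\mu(t)$ is the upward closure of at most $N$ relations.

A *candidate* consists of a frame with at most $q$ states, together with $J\in D$ and $\mu(\mathtt a)\in D$ for the letters $\mathtt a$ of $H,e,f$. Each of these elements is given as the upward closure of at most $N$ relations, and $J$ must satisfy the premise of Lemma 3.4. A candidate has polynomial size and determines a model $(D_J,\nu)$, with the remaining letters sent to $\emptyset$. By Corollary 4.5 and Lemmas 2.3 and 3.3, $e\not\lesssim f$ exactly when some candidate satisfies $H$ and refutes $e\le f$. We enumerate the candidates.

For a given candidate, $R\in\nu(g)$ can be verified by nondeterministic recursion on $g$:

- For constants and letters, use the given relations. For a sum, guess a summand.
- For $g_1\cdot g_2$, guess $R_1,R_2\in M$ with $R_1R_2\subseteq R$, and verify $R_i\in\nu(g_i)$.
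- For $g_1\parallel g_2$, do the same with $E(R_1\otimes R_2)E'\subseteq R$, where $E,E'\in J$.
- For a star, start from a member of $J$ and guess the factors one at a time, storing only their product.

The recursion keeps $O(|g|)$ relations of $q^2$ bits. By Savitch's theorem, membership is decidable in deterministic polynomial space. Inclusions $\nu(g)\subseteq\nu(g')$ are then checked by enumerating all $R\in M$. ∎

### 4.4 The characterisation

We can now state the main result.

**Theorem 4.12.** *Let $H$ be a finite set of monadic hypotheses.*

1. *The following are equivalent: $H$ is complete; $H$ has the FMP; $\mathcal T/{\equiv}$ is distributive.*
2. *If $\mathcal T/{\approx}$ is not distributive, then $\approx$ is not recursively enumerable.*
3. *If $\mathcal T/{\approx}$ is distributive, and in particular if $H$ is complete, then $\approx$ is in EXPSPACE. On terms of bounded width it is in PSPACE. Unless $1\approx0$, it is complete for these classes.*
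4. *If $H$ is star-free, then $H$ is complete if and only if it is decidable.*

*Proof.* If $\approx$ is recursively enumerable, there is no defect by Lemma 4.8. Then $\mathcal T/{\approx}$ has a basis of pomsets by Lemma 4.10, and is distributive by Corollary 4.5. This proves (2).

For (1), distributivity gives the FMP by Corollary 4.5, and the FMP gives completeness by Lemma 2.3. If $H$ is complete, then ${\approx}={\equiv}$ is recursively enumerable, so $\mathcal T/{\equiv}$ is distributive by (2).

The upper bounds in (3) are Lemma 4.11. For the lower bounds, assume $1\not\approx0$, and let $e,f$ share no letter with $H$. We claim that $e\lesssim^Hf$ exactly when $e\lesssim^\emptyset f$. The implication from right to left is clear.

Suppose that $e\not\lesssim^\emptyset f$. Downward closure commutes with unions, so $\mathsf{SP}$ is a basis of $\mathcal T/{\approx^\emptyset}$, and some finite model refutes $e\le f$. Modify this model by sending the null letters of $H$ to $0$ and its other letters to $1$. A term $g$ over these letters takes the value $0$ or $1$, and takes the value $0$ only if $g\approx^H0$. We thus obtain a model of $H$, so $e\not\lesssim^Hf$ by Lemma 2.3.

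The lower bounds now follow because $\lesssim^\emptyset$ is EXPSPACE-hard [2], and is PSPACE-hard on terms without $\parallel$ [19].

For (4), completeness implies decidability by (3). Conversely, decidability gives a basis of pomsets as above, and Lemma 4.6 applies. ∎

The restriction in the last item cannot be removed, as we prove in Appendix A.

**Proposition 4.13.** *Some finite set of monadic hypotheses is decidable but not complete.*

### 4.5 Two classes of complete hypotheses

We give two conditions that are easy to check. Neither requires $H$ to be finite; when it is, Theorem 4.12(3) supplies the complexity.

**Corollary 4.14.** *If every right-hand side in $H$ is a pomset or $0$, then $H$ has the FMP and is complete.*

*Proof.* The union of two closed languages is closed. So $U\lesssim y+z$ implies $U\lesssim y$ or $U\lesssim z$, and Lemma 4.6 applies to $\mathsf{SP}$. ∎

This covers $\mathtt a\le1$, $\mathtt a\le\mathtt b\parallel\mathtt c$ and $1\le\mathtt a\cdot\mathtt b$, in any combination.

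The second class allows sums. For $O\subseteq\Sigma$, write $U'\unlhd U$ if $U'\sqsubseteq U\parallel E$ for some pomset $E$ over $O$. This is a preorder that contains $\sqsubseteq$, and $C[\mathtt o]\unlhd C[1]$ for $\mathtt o\in O$. Applying Lemma 2.1 to $C\parallel E$ gives, for each generator $t$:
$$U'\unlhd C[t]\ \Longrightarrow\ \text{some context }C'\text{ has }C'[t]=U'\text{ and }C'[V]\unlhd C[V]\text{ for all }V.\tag{3}$$

**Corollary 4.15.** *Let $H$ consist of the hypotheses $\mathtt o\le1$ for $\mathtt o\in O$, and of star-free monadic hypotheses $t\le g$ for which also $g\lesssim t$. Then $H$ has the FMP and is complete.*

*Proof.* Fix $y$ and $z$. Say that a pomset *splits* if it is $\approx$-equivalent to a finite sum of pomsets that are each below $y$ or below $z$. Let $W$ be the set of $U$ such that every $U'\unlhd U$ splits.

Since $U'\unlhd U$ implies $U'\lesssim U$, the set $W$ contains $[\![y+z]\!]$. It is downward closed for $\unlhd$, which takes care of $\sqsubseteq$ and of the hypotheses $\mathtt o\le1$.

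For another hypothesis $t\le g$, let $C[[\![g]\!]]\subseteq W$ and $U'\unlhd C[t]$. Take $C'$ as in (3). Since $t\approx g$, we have $U'\approx\sum_{V\in[\![g]\!]}C'[V]$, and each summand splits. Hence $W$ is closed. Every $U\lesssim y+z$ therefore splits, and Lemma 4.6 applies to $\mathsf{SP}$. ∎

## 5 Instantiation to CKA with Observations

Fix a finite set $\Omega$ of primitive observations. The alphabet now consists of the Boolean terms $p,q,\dots$ over $\Omega$ and infinitely many *actions*. Let $\mathsf{At}=2^\Omega$ be the set of atoms, viewed as Boolean terms.

The hypotheses $\mathsf{obs}$ of CKAO [8] are $p=q$ for Boolean-equivalent $p$ and $q$, together with
$$\bot=0,\qquad p\vee q=p+q,\qquad p\wedge q\le p\cdot q.$$
They become monadic if we omit $0\le\bot$, and replace $p+q\le p\vee q$ by $p\le p\vee q$ and $q\le p\vee q$. This changes neither the models nor the closed languages.

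We consider three kinds of additions:

- the two halves of the unit law, $\mathsf{drop}=\{\top\le1\}$ and $\mathsf{peek}=\{1\le\top\}$;
- *refinements* $t\le V$, where $t$ is an action or $1$, and $V$ is a pomset of actions and atoms;
- *specifications* $\mathtt a\le\sum_ip_i\cdot\mathtt a\cdot q_i$, which list possible pre- and postconditions of an action $\mathtt a$.

*First step: passing to atoms.* As in [8], let $r$ replace each Boolean term by the sum of the atoms below it. Let $H$ extend $\mathsf{obs}$ by some of the additions above. Define $H^\circ$ to consist of:

- $\alpha\le\alpha\cdot\alpha$ for all $\alpha\in\mathsf{At}$;
- $\alpha\le1$ for all $\alpha\in\mathsf{At}$, if $\mathsf{drop}$ was added;
- $t\le r(g)$ for each other added hypothesis $t\le g$.

**Lemma 5.1.** *We have $e\leqq^Hf$ exactly when $r(e)\leqq^{H^\circ}r(f)$. If $H^\circ$ has the FMP, so does $H$.*

*Proof.* The set $H$ proves $H^\circ$ and $e=r(e)$. Conversely, if $(K,v)$ is a model of $H^\circ$, then $(K,v\circ r)$ is a model of $H$. The only hypothesis that needs a calculation is $p\wedge q\le p\cdot q$, for which $r(p\wedge q)\le\sum_{\alpha\le p\wedge q}\alpha\cdot\alpha\le r(p)\cdot r(q)$. Both claims follow. ∎

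*Second step: bounding covers.* Since $\Omega$ may be part of the input, we need an explicit value for the constant of Lemma 4.9.

**Lemma 5.2.** *For $\mathsf{obs}^\circ$ and $(\mathsf{obs}\cup\mathsf{drop})^\circ$ we can take $N=1$. For $(\mathsf{obs}\cup\mathsf{drop}\cup\mathsf{peek})^\circ$ we can take $N=|\mathsf{At}|^2$.*

*Proof.* Call $u$ *prime* if $u\lesssim y+z$ implies $u\lesssim y$ or $u\lesssim z$. If a generator is equivalent to a sum of $N$ primes, each of its covers contains one with at most $N$ members. In the first two theories, all pomsets are prime, as in Corollary 4.14.

In the third, $1\approx\sum_\alpha\alpha$, and $\mathtt a\approx\sum_{\alpha,\beta}\alpha\mathtt a\beta$ for every letter $\mathtt a\notin\mathsf{At}$. It suffices to show that $u=\alpha$ and $u=\alpha\mathtt a\beta$ are prime. Let $L$ be $[\![\alpha^+]\!]$ or $[\![\alpha^+\mathtt a\beta^+]\!]$, respectively, where $g^+=g\cdot g^*$. All members of $L$ are equivalent to $u$. Taking $O=\mathsf{At}$, put
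$$\Pi=\{U:u'\unlhd U\text{ for some }u'\in L\}.$$

We claim that the complement of $\Pi$ is closed. It is downward closed for $\unlhd$. Let $t\le g$ be $\gamma\le\gamma\cdot\gamma$ or $1\le\sum_\gamma\gamma$, and suppose that $u'\unlhd C[t]$ with $u'\in L$. Take $C'$ as in (3). Since $u'$ is a word, we may extend the order of $C'$ to a total one. Some $V\in[\![g]\!]$ then has $C'[V]\in L$: we duplicate the atom in the hole, or insert a copy of an adjacent atom. Thus $C[V]\in\Pi$, which proves the claim.

If $u\lesssim y+z$, it follows that $[\![y]\!]$ or $[\![z]\!]$ meets $\Pi$. Since $u\lesssim U$ for all $U\in\Pi$, we get $u\lesssim y$ or $u\lesssim z$. ∎

*Third step: finding a defect.* Without $\mathsf{drop}$, the hypothesis $\mathsf{peek}$ breaks distributivity.

**Lemma 5.3.** *For $o\in\Omega$, the triple $1,o,\overline o$ is a defect for $\mathsf{obs}\cup\mathsf{peek}$.*

*Proof.* Clearly $1\lesssim o+\overline o$. Evaluating Boolean terms at a fixed atom, and sending actions to $1$, gives a two-element model. By Lemma 2.3, $1\not\lesssim o$ and $1\not\lesssim\overline o$.

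We also get a model in the counting algebra by sending unsatisfiable Boolean terms to $-\infty$ and all other letters to $1$. It shows that $\{1\}{\downarrow}\subseteq\{1\}\cup\emptyset{\downarrow}$. In the notation of Definition 4.7, $X\cap Y=\emptyset{\downarrow}$. So $Z=[\![\overline o]\!]{\downarrow}$, which does not contain $1$. ∎

*Last step: collecting the results.*

**Theorem 5.4 (CKAO and the unit law).**

1. *The theories $\mathsf{obs}$, $\mathsf{obs}\cup\mathsf{drop}$ and $\mathsf{obs}\cup\mathsf{drop}\cup\mathsf{peek}$ are complete and have the FMP. Equivalence is EXPSPACE-complete, whether $\Omega$ is fixed or part of the input. For fixed $\Omega$ and bounded width, it is PSPACE-complete.*
2. *Completeness and the FMP persist if refinements are added to one of the first two theories, or specifications to one of the last two. Each fixed finite extension of this kind is in EXPSPACE.*
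3. *If $\Omega\neq\emptyset$, then $\mathsf{obs}\cup\mathsf{peek}$ is incomplete, and its semantic equivalence is not recursively enumerable.*

*Proof.* For the first two theories, with or without refinements, $H^\circ$ satisfies the premise of Corollary 4.14. For the last two, with or without specifications, it satisfies that of Corollary 4.15 with $O=\mathsf{At}$. Lemmas 5.1 and 2.3 give the FMP and completeness.

For fixed theories, the complexity follows from Theorem 4.12(3) and Lemma 5.1. The three sets $H^\circ$ in (1) are non-trivial, since they hold in the two-element algebra when all letters are sent to $1$.

If $\Omega$ is part of the input, then $H^\circ$, $r(e)$ and $r(f)$ have exponential size, and $N$ is at most exponential by Lemma 5.2. The map $r$ preserves width, so $(4|r(f)|)^{w(f)}$ is still singly exponential, and likewise for $e$. Lemma 4.11 gives the bound.

Finally, (3) follows from Lemmas 5.3 and 4.8, because provability is recursively enumerable. ∎

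CKAO was designed to avoid the identity $o\cdot\mathtt a\cdot\overline o=0$, and the unit law does not bring it back. In the two-element model just used, the left-hand side has value $1$.

## 6 Discussion

We have extended the completeness theorem for CKAO [8] to an exact criterion for all finite sets of monadic hypotheses, with tight complexity bounds. The sufficiency proof rests on Kozen's theorem and does not use completeness of CKA [9,12], which it recovers as the case $H=\emptyset$. When right-hand sides are words, the relations $\rho(v(\mathtt a))$ play the role of the saturated transition relations in monadic string rewriting [1,11]. Distributivity is what allows sums and stars on the right.

The restriction on left-hand sides matters: Corollary 4.14 already fails with two letters on the left. For a grammar in Chomsky normal form, take a hypothesis $w\le A$ for each production $A\to w$. The closure of the start symbol is the set of sentential forms. If all these theories were complete, universality of context-free grammars would be recursively enumerable.

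Our criterion is structural. We do not know whether it can be decided from a given finite star-free set of hypotheses; Corollaries 4.14 and 4.15 give only sufficient conditions. Similarly, the constant $N$ of Lemma 4.9 is not explicit in general. It would also be interesting to treat hypotheses that impose mutual exclusion, such as $\mathtt a\parallel\mathtt b\le\mathtt a\cdot\mathtt b+\mathtt b\cdot\mathtt a$, which are not monadic.

## A Omitted Proofs

**Proof of Lemma 3.3.** We proceed by induction on $f$, treating $g^*$ as $1+g^+$. We maintain two further invariants:

- The state $\emptyset$ is alone in its class, and $T(\emptyset,\emptyset)=1$.
- The class $F$ of $\iota$ and $\phi$ consists of non-empty maximal members of $Q$.

The automata for different subterms are taken over disjoint sets, so that they share only the state $\emptyset$.

If $f$ is $0$ or a generator, take $Q=\{\emptyset,\iota,\phi\}$ for distinct singletons $\iota\sim\phi$. Put $T(\iota,\phi)=v(f)$ and $T(\phi,\iota)=0$, with $1$ on the diagonal.

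If $f=g\parallel h$, take $Q=\{m\cup m':m\in Q_g,\ m'\in Q_h\}$ with the componentwise equivalence. Put $\iota=\iota_g\cup\iota_h$, $\phi=\phi_g\cup\phi_h$, and
$$T(m\cup m',n\cup n')=T_g(m,n)\parallel T_h(m',n').$$
Then (T2) follows from the exchange law, and all other conditions hold componentwise. This automaton also represents $g$ and $h$, which gives the second claim of the lemma.

In the remaining cases, only the class $F$ and the entries on it change.

- For $g\cdot h$, take $Q=Q_g\cup Q_h$, $F=F_g\cup F_h$, $\iota=\iota_g$ and $\phi=\phi_h$. For $m\in F_g$ and $n\in F_h$, add $T(m,n)=T_g(m,\phi_g)\cdot T_h(\iota_h,n)$ and $T(n,m)=0$.
- For $g+h$, add fresh singletons $\iota,\phi$ to $Q_g\cup Q_h$, and take $F=F_g\cup F_h\cup\{\iota,\phi\}$. For $d\in\{g,h\}$ and $n\in F_d$, add $T(\iota,n)=T_d(\iota_d,n)$ and $T(n,\phi)=T_d(n,\phi_d)$. Put $T(\iota,\iota)=T(\phi,\phi)=1$ and $T(\iota,\phi)=v(g)+v(h)$. All other new entries are $0$.
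- For $g^+$, keep the frame, $\iota$ and $\phi$. For $m,n\in F$, put $T(m,n)=T_g(m,n)+T_g(m,\phi)\cdot v(g)^*\cdot T_g(\iota,n)$.

In each case, (T1) and $T(\iota,\phi)=v(f)$ are immediate. Condition (T2) follows by multiplying out and using (T2) for the components. For $g^+$, the product of the two new summands is handled by
$$v(g)^*\,T_g(\iota,k)\,T_g(k,\phi)\,v(g)^*\le v(g)^*\,v(g)\,v(g)^*\le v(g)^*.$$

For (Q) and (T3), let $m\oplus m'$ be defined. If either state is empty, both conditions are trivial. Otherwise $m$ and $m'$ lie in the same component and are not maximal, so their classes and the entries on those classes are unchanged. The right-hand side of (T3) can only have grown, so both conditions are inherited.

In every construction, runs of the components remain runs. They are combined by the parallel rule for $g\parallel h$, and otherwise by the following runs labelled $1$:

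- $\phi_g\to\iota_h$ for $g\cdot h$;
- $\iota\to\iota_d$ and $\phi_d\to\phi$ for $g+h$;
- $\phi\to\iota$ for $g^+$.

Finally, the number of states is $3$ in the base case, $|Q_g||Q_h|$ for $\parallel$, at most $|Q_g|+|Q_h|+1$ for $\cdot$ and $+$, and $|Q_g|+4$ for the star. The bound follows by induction. ∎

**Proof of Proposition 4.13.** Let $A$ be a nondeterministic one-way automaton with two binary input tapes, each of whose steps reads one bit from one tape. We take its states to be the residues modulo $k$, with initial state $0$. It is undecidable whether $A$ is *universal*, that is, accepts all pairs of words [4]. Non-universality is recursively enumerable, so universality is not.

Let $\Lambda$ consist of two letters for the bits, and three letters $\mathtt b,\mathtt c,\diamond$. A *configuration* is a word
$$\mathtt b^i\,(d_1\mathtt b^k)\cdots(d_r\mathtt b^k)\ \diamond\ (\mathtt b^kd'_s)\cdots(\mathtt b^kd'_1)\,\mathtt b^j\qquad(0\le i,j<k).$$
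It stands for the state $i+j\bmod k$ with unread inputs $d_1\cdots d_r$ and $d'_1\cdots d'_s$. It is *initial* if $i=j=0$, and *accepting* if $r=s=0$ and its state is final.

A *cut* of a configuration replaces by $\mathtt c$ one of the $k$ letters that follow $d_1$, or one of the $k$ letters that precede $d'_1$. The side of $\mathtt c$ that contains $\diamond$ is again a configuration, with one bit consumed. Every state can be obtained in this way. The cut is *legal* if it describes a step of $A$.

Let $I$ be a regular expression for the initial configurations. Let $G$ be one for the words over $\Lambda$ that avoid $\diamond$, or are accepting configurations, or are legal cuts. With two further letters $\#$ and $\tau$, put
$$g=\#(I\#)^*,\qquad y=\#(G\#)^*.$$
Let $H_A$ consist of
$$\mathtt b\le y+\mathtt c,\qquad\mathtt b\le g,\qquad\#\le\#\#,\qquad\#\le\#\tau\#,\qquad\tau\le\tau\tau,\qquad\tau\le\ell\quad(\ell\in\Lambda\cup\{\#\}).$$

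*If $A$ is universal, then $g\lesssim y$.* We show that $\#w\#\lesssim y$ for each configuration $w$ from which $A$ can accept, by induction on the length of the run. This is clear if $w$ is accepting.

Otherwise, write $w=w_1\mathtt bw_2$, where $w_1\mathtt cw_2$ is the legal cut for the first step. By symmetry, assume that $w_2$ is the next configuration. Then
$$\#w\#\ \lesssim\ \#w_1\mathtt cw_2\#\ +\ \#w_1(\#G)^*\,\#w_2\#.$$
The first summand lies in $[\![y]\!]$. The second is below $y$ by induction, since $w_1$ avoids $\diamond$.

For initial $w$ it follows that $\#w\,y\approx\#w\#(G\#)^*\lesssim y$. By induction on the number of blocks, every word of $g$ is below $y$.

*If $A$ is universal, then $H_A$ is decidable.* We now have $\mathtt b\lesssim y$, so replacing the first hypothesis by $\mathtt b\le y$ does not change the closed languages.

Let $h$ be $g$ or $y$. Every word of $h$ is above $\#$. Hence any two of its words, written as $u\#$ and $\#u'$, have the common upper bound $u\#u'\in[\![h]\!]$. Consequently, if $C[[\![h]\!]]$ is contained in a union of two closed languages, it is contained in one of them. All other right-hand sides are words, so the union of two closed languages is closed.

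Thus $\mathsf{SP}$ is a basis of $\mathcal T/{\approx}$. Decidability follows from Corollary 4.5 and Theorem 4.12(3).

*If $A$ is not universal, then $g\not\lesssim y$.* Let $w_0$ be a rejected initial configuration. Call a word over $\Lambda$ *lost* if it is a configuration from which $A$ cannot accept, or if it contains $\diamond$ and $\mathtt c$ but is not a legal cut. Let $L$ be the set of words that have no factor $\#w\#$ with $w$ lost. Then $L$ contains $[\![y]\!]$ but not $\#w_0\#\in[\![g]\!]$, so it suffices to show that $L$ is closed.

Words are minimal for $\sqsubseteq$, so $L$ is downward closed. Let $t\le h$ be a hypothesis with $C[[\![h]\!]]\subseteq L$. Since $[\![h]\!]$ contains a non-empty word, $C$ is a word. Suppose that $C[t]$ has a factor $\#w\#$ with $w$ lost. We reach a contradiction by finding $V\in[\![h]\!]$ with $C[V]\notin L$.

- If the hole is outside $w$, any $V$ will do, because the replacements for $\#$ begin and end with $\#$.
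- If the hole is in $w$ and $h=g$, take $V=\#w_0\#$.
- If the hole is in $w$ and $h=y+\mathtt c$, take $V=\mathtt c$, unless this turns $w$ into a legal cut. In that case $w$ is a configuration, and $V=\#$ isolates one of its successors, which is also lost.

To conclude, suppose that $H_A$ were complete for every universal $A$. Then $A$ would be universal exactly when $g\leqq^{H_A}y$, which is a recursively enumerable condition. This is impossible, so some $H_A$ is decidable but not complete. ∎
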